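\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[A Short Proof of the Geometric Optics Estimate]{A Short Proof of the Time-Uniform Estimate\\ in Weakly Nonlinear Geometric Optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Xiang, and Zhang proved that weakly nonlinear geometric optics approximates entropy solutions of hyperbolic systems of conservation laws with an $L^1$ error $O(\eps^2)$, uniformly in time, when the data are $BV$ and compactly supported. Their theorem allows linearly degenerate fields and eigenvalues of constant multiplicity. We give a short proof. The error produced by a front is bounded by its defect in the Rankine--Hugoniot conditions, and the total defect of a simple wave is bounded by the energy that the Burgers equation dissipates. No expansion of wave strengths and no decay estimate is needed. One further lemma gives the same uniform bound for all data in $BV\cap L^1$.
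\end{abstract}
\maketitle

\section{Introduction}

This paper is about small entropy solutions of the Cauchy problem
\begin{equation}\label{system}
\partial_tU+\partial_xF(U)=0,\qquad U|_{t=0}=U^0+\eps\,U^1(x),\qquad U\in\R^n,
\end{equation}
where $U^0$ is a constant state. The flux $F$ is smooth near $U^0$; we use only that $F\in C^{2,1}$, that is, that its second derivatives are Lipschitz. The matrix $\nabla F(U)$ is diagonalizable, and its distinct eigenvalues
\[
\lambda_1(U)<\dots<\lambda_q(U)
\]
are real and have constant multiplicities. Let $E_k(U)$ be the eigenspaces and $P_k(U)$ the spectral projections. A superscript $0$ denotes evaluation at $U^0$. Each field is of one of two kinds:
\begin{itemize}
\item \emph{genuinely nonlinear}, written $k\in N$: $\lambda_k$ is simple and has an eigenvector $r_k(U)$ with $\nabla\lambda_k\cdot r_k\equiv1$;
\item \emph{linearly degenerate}, written $k\notin N$: $\nabla\lambda_k(U)\cdot r=0$ for all $r\in E_k(U)$.
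\end{itemize}
A multiple eigenvalue is automatically of the second kind (see \S\ref{sec:prelim}). Steady supersonic Euler flow in the plane is the usual example in which one occurs.

For $k\in N$ we identify $a\in\R$ with $a\,r_k^0\in E_k^0$. The expansion of weakly nonlinear geometric optics is
\begin{equation}\label{expansion}
U^\eps_w(t,x)=U^0+\eps\sum_{k=1}^q\sigma^{(k)}(\eps t,\,x-\lambda_k^0t),
\end{equation}
where the $E_k^0$-valued profile $\sigma^{(k)}(\tau,y)$ has initial value $P_k^0U^1$ and is the entropy solution of
\[
\partial_\tau\sigma^{(k)}+\tfrac12\partial_y(\sigma^{(k)})^2=0\quad(k\in N),
\qquad\qquad \partial_\tau\sigma^{(k)}=0\quad(k\notin N).
\]
Written in a basis of eigenvectors, this is the expansion considered in \cite{CXZ,DM}.

As in \cite{CXZ}, the solution of \eqref{system} is the trajectory $U^\eps(t)=S_t(U^0+\eps U^1)$ of the \emph{standard Riemann semigroup} (SRS); see \cite{B,BLY,KY} for its construction. This is a semigroup on a closed set $\mathcal D\subset U^0+L^1$ with the following properties:
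\begin{itemize}
\item $\mathcal D$ contains $U^0+v$ for all $v\in L^1$ of sufficiently small total variation;
\item $\|S_t\bar U-S_s\bar V\|_{L^1}\le L(\|\bar U-\bar V\|_{L^1}+|t-s|)$;
\item if $\bar U\in\mathcal D$ is a step function and $h$ is small, then $S_h\bar U$ consists of the standard Riemann solutions issuing from the jumps of $\bar U$.
\end{itemize}
Like every Lipschitz semigroup, $S$ obeys the error formula \cite[Theorem 2.9]{B}: for Lipschitz $V:[0,T]\to\mathcal D$,
\begin{equation}\label{error}
\|S_TV(0)-V(T)\|_{L^1}\le L\int_0^T\liminf_{h\to0+}\frac{\|S_hV(t)-V(t+h)\|_{L^1}}{h}\dd t .
\end{equation}

Our aim is a short proof of the following result of Chen, Xiang, and Zhang \cite[Theorem 1.1]{CXZ}.

\begin{thm}[Main Theorem]\label{thm:main}
Let $F$ and $S$ be as above, and let $U^1\in BV(\R;\R^n)$ have compact support. There are $\eps_0>0$ and $C>0$ such that
\begin{equation}\label{main}
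\|U^\eps(t,\cdot)-U^\eps_w(t,\cdot)\|_{L^1}\le C\eps^2
\qquad\text{for all } t\ge0,\ \ 0<\eps\le\eps_0 .
\end{equation}
\end{thm}

The flux in \cite{CXZ} is assumed smooth from the outset, although the statement of the theorem there mentions only $C^2$. The weaker assumption cannot suffice by itself: we show in \S\ref{sec:sharp} that \eqref{main} can fail for $F\in C^{2,\alpha}$, for every $\alpha<1$. So $C^{2,1}$ is the optimal H\"older class.

The proof in \cite{CXZ} treats short and long times with different approximate solutions. It expands the wave strengths of the Riemann problem up to third-order errors, compares wave speeds separately for shocks, rarefactions, and contacts, builds a corrector for contacts one jump at a time, and ends with the $t^{-1/2}$ decay of the total variation of the Burgers profiles. We replace this by three observations.
\begin{enumerate}
\item If each profile is placed on the exact wave curve or surface through $U^0$, its jumps satisfy the Rankine--Hugoniot conditions up to a cubic defect, and exactly in the degenerate case (Lemma \ref{lem:simple}).
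\item For fronts of every type, this defect bounds the integrand of \eqref{error}, up to a term that vanishes with the mesh size (Lemma \ref{lem:jump}).
\item The time integral of the cubes of the jumps is the energy lost by the Burgers profile. It is therefore bounded by the initial energy, which is $O(\eps^2)$ (Lemma \ref{lem:energy}).
\end{enumerate}
Compact support enters only in the last lines of the proof, and it can be removed.

\begin{thm}\label{thm:noncompact}
There are $B_1>0$ and $C>0$, depending only on $F$, $U^0$, and $S$, such that for all $U^1\in BV\cap L^1$ and $\eps>0$ with $\eps\,TV(U^1)\le B_1$,
\[
\sup_{t\ge0}\|U^\eps(t,\cdot)-U^\eps_w(t,\cdot)\|_{L^1}\le C\eps^2\,\|U^1\|_{L^1}\,TV(U^1).
\]
\end{thm}

For such data, \cite[Theorem 1.2]{CXZ} gives an error $o(\eps)$ for times $t=O(1/\eps)$. We do not know of an earlier statement of Theorem \ref{thm:noncompact}.

The estimate \eqref{main} goes back to DiPerna--Majda \cite{DM} for genuinely nonlinear $2\times2$ systems. Schochet \cite{S} and Cheverry \cite{C} justified geometric optics for weak solutions of general strictly hyperbolic systems, including resonant situations. The closest work to ours is \cite{CXZ}. From it we take the plan of applying \eqref{error} to corrected front tracking profiles, and the separation of the supports. Its quadratic corrector is the Taylor polynomial of our curve $R_k$, and its contact corrector also takes values on the contact surface. Formula \eqref{error} was used earlier to compare different systems in \cite{BC,CCZ}, and Colombo--Guerra \cite{CG} obtained cubic error bounds for systems that share their smooth solutions. Lemma \ref{lem:jump} is a variant of the single-front estimates in \cite[Chapter 9]{B}; for error bounds in terms of residuals, see also \cite{BCS}. The identity behind Lemma \ref{lem:energy} is classical. The functional in \S\ref{sec:noncompact} is a transversal interaction potential of Glimm type, as in \cite{BB,BLY}. Besides \eqref{error}, the proofs rely only on the standard facts stated in \S\ref{sec:prelim}.

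\section{Riemann Solutions and Front Tracking for the Profiles}\label{sec:prelim}

We translate so that $U^0=0$. We choose an inner product on $\R^n$ for which the spaces $E_k^0$ are mutually orthogonal and $|r_k^0|=1$ for $k\in N$. Put $\kappa=\min_{i\ne k}|\lambda_i^0-\lambda_k^0|$, and let $\eta\in(0,\kappa/4]$ be a small number, to be fixed in Lemma \ref{lem:jump}. In \S\S\ref{sec:prelim}--\ref{sec:noncompact}, the constants $C$ and those implied by $O(\cdot)$ depend only on $F$ and $S$. In particular they do not depend on $\eta$, on the data, or on time. Brackets $[\,\cdot\,]$ denote a jump, right value minus left value.

Since the multiplicities are constant, $\lambda_k$ and $P_k$ are of class $C^{1,1}$ near $0$. Hence $r_k=P_kr_k^0/(\nabla\lambda_k\cdot P_kr_k^0)$ is Lipschitz for $k\in N$.

For completeness we recall why a multiple eigenvalue is linearly degenerate \cite{Bo}. Let $r,\tilde r\in E_k(U)$ be independent. Differentiating $(\nabla F-\lambda_k)P_kr=0$ in the direction $\tilde r$ and applying $P_k$ gives $P_k\nabla^2F(r,\tilde r)=(\nabla\lambda_k\cdot\tilde r)\,r$. The left side is symmetric in $r$ and $\tilde r$, so $\nabla\lambda_k\cdot r=\nabla\lambda_k\cdot\tilde r=0$.

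\subsection{The Standard Riemann Solution}\label{sec:riemann}

Let $|U_\pm|\le\eta$. The standard solution $\omega(x/t)$ of the Riemann problem with states $U_-,U_+$ has the following form \cite{L,B,KY}. It satisfies $|\omega|\le C\eta$ and consists of constant states $U_-=\omega_0,\omega_1,\dots,\omega_q=U_+$ separated by waves. The $i$-th wave joins $\omega_{i-1}$ to $\omega_i$, and is either
\begin{itemize}
\item a single jump, possibly zero, which satisfies the Rankine--Hugoniot conditions with a speed $s_i=\lambda_i^0+O(\eta)$; or
\item only if $i\in N$, a fan occupying $\lambda_i(\omega_{i-1})\le\xi\le\lambda_i(\omega_i)$, on which $\omega'(\xi)=r_i(\omega(\xi))$ and $\lambda_i(\omega(\xi))=\xi$.
\end{itemize}

\subsection{Front Tracking for the Scalar Equations}\label{sec:tracking}

Set
\[
v=\eps U^1,\qquad M=\|v\|_{L^1},\qquad B=TV(v).
\]
The $k$-th term $w_k(t,x)=\eps\sigma^{(k)}(\eps t,x-\lambda_k^0t)$ of \eqref{expansion} has initial value $P_k^0v$. It is the entropy solution of the conservation law with flux $\lambda_k^0w+w^2/2$ if $k\in N$, and $\lambda_k^0w$ if $k\notin N$.

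Along a sequence $\delta\to0$, approximate $P_k^0v$ in $L^1$ by compactly supported step functions. We take them with $L^1$ norm at most $2M$, with total variation at most $2B$, and with values in $\delta\mathbb Z$ if $k\in N$. If $v$ vanishes outside $[-K,K]$, we require the same of them. For $k\notin N$, let $u_k$ be the step function translated at speed $\lambda_k^0$. For $k\in N$, let $u_k$ be the entropy solution for the piecewise linear interpolant of the flux with nodes $\delta\mathbb Z$. This is the scheme of Dafermos \cite{D}. We suppress $\delta$ from the notation and use these standard properties (see \cite[Chapter 6]{B} and \cite[Chapter 2]{HR}).
\begin{enumerate}
\item[(a)] The function $u_k$ is piecewise constant, with finitely many straight fronts and compact support in $x$. A front with left value $a$ and right value $b$ has speed
\[
s_k(a,b)=\lambda_k^0+\tfrac12(a+b)\quad(k\in N),\qquad s_k(a,b)=\lambda_k^0\quad(k\notin N).
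\]
If $k\in N$ and $b>a$, then $a$ and $b$ are adjacent points of $\delta\mathbb Z$.
\item[(b)] We have $\|u_k(t)\|_{L^1}\le2M$ and $TV(u_k(t))\le2B$, hence $\|u_k(t)\|_{L^\infty}\le B$. When fronts of $u_k$ meet, the sum of their strengths $|[u_k]|$ does not increase.
\item[(c)] As $\delta\to0$, $u_k(t)\to w_k(t)$ in $L^1$ for each $t\ge0$.
\end{enumerate}
We write $J_k(t)$ for the set of jump points of $u_k(t,\cdot)$.

\begin{lem}\label{lem:energy}
For $k\in N$ and $T>0$,
\[
\int_0^T\sum_{J_k(t)}\big|[u_k]\big|^3\dd t\le 12MB+4\delta^2BT .
\]
\end{lem}

\begin{proof}
At each front, $s_k\,[u_k^2]=\big[\lambda_k^0u_k^2+\frac23u_k^3\big]-\frac16[u_k]^3$. The jumps of $\lambda_k^0u_k^2+\frac23u_k^3$ add up to zero. Thus, between interaction times,
\[
\frac{\mathrm d}{\mathrm dt}\|u_k\|_{L^2}^2=-\sum_{J_k(t)}s_k\,[u_k^2]=\frac16\sum_{J_k(t)}[u_k]^3 .
\]
Positive jumps have size $\delta$, so $\sum|[u_k]|^3\le-\sum[u_k]^3+4\delta^2B$. Integrate in time and use $\|u_k(0)\|_{L^2}^2\le2MB$.
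\end{proof}

\section{Comparison of a Front with the Riemann Solution}\label{sec:comparison}

The \emph{defect} of a jump from $U_-$ to $U_+$ with speed $s$ is
\[
e(U_-,U_+,s)=F(U_+)-F(U_-)-s\,(U_+-U_-).
\]

\subsection{The Defect of a Simple Wave}

\begin{lem}\label{lem:simple}
For each $k$ there is a Lipschitz map $R_k$ from a neighborhood of $0$ in $E_k^0$ into $\R^n$ such that $R_k(a)=a+O(|a|^2)$ and
\[
e\big(R_k(a),R_k(b),s_k(a,b)\big)=
\begin{cases}O(|b-a|^3)&\text{if }k\in N,\\ 0&\text{if }k\notin N.\end{cases}
\]
For $k\in N$, it is the solution of $R_k'=r_k(R_k)$, $R_k(0)=0$.
\end{lem}

\begin{proof}
Let $k\in N$. Then $R_k'$ is Lipschitz, which gives $R_k(a)=a+O(|a|^2)$. Also $\lambda_k(R_k(z))=\lambda_k^0+z$, so $F(R_k)'=(\lambda_k^0+z)R_k'$. With $c=(a+b)/2$, the defect equals
\[
\int_a^b(z-c)R_k'(z)\dd z=\int_a^b(z-c)\big(R_k'(z)-R_k'(c)\big)\dd z=O(|b-a|^3).
\]

Let $k\notin N$. Put $R_k(a)=Y(1)$, where $Y'=P_k(Y)a$ and $Y(0)=0$. By Gronwall's inequality $R_k$ is Lipschitz, and $Y'=a+O(|a|^2)$ on $[0,1]$. Since $Y'\in E_k(Y)$, linear degeneracy gives $\lambda_k(Y)\equiv\lambda_k^0$, and then $(F(Y)-\lambda_k^0Y)'=0$. So $F(R_k(a))-\lambda_k^0R_k(a)$ does not depend on $a$.
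\end{proof}

\subsection{From the Defect to the $L^1$ Error}

\begin{lem}\label{lem:jump}
For $\eta$ small enough, the following holds. Let $|U_\pm|\le\eta$ and $|s-\lambda_k^0|\le\eta$. Let $\omega$ be the Riemann solution with states $U_\pm$, and let $\phi(\xi)$ equal $U_-$ for $\xi<s$ and $U_+$ for $\xi>s$. Then
\[
\int_\R|\omega-\phi|\dd\xi\le C\big(|e(U_-,U_+,s)|+\gamma^2\big),
\]
where $\gamma=\max\{\lambda_k(U_+)-\lambda_k(U_-),0\}$ if $k\in N$, and $\gamma=0$ if $k\notin N$.
\end{lem}

\begin{proof}
Put $\Delta_i=\omega_i-\omega_{i-1}$. If the $i$-th wave is a fan, let $\rho_i$ be its width and $s_i$ its midpoint. Otherwise let $\rho_i=0$. In both cases $s_i=\lambda_i^0+O(\eta)$ and $\rho_i\le C|\Delta_i|\le C\eta$. Define
\[
A=\sum_i|s_i-s|\,|\Delta_i|,\qquad \Gamma=\sum_i\rho_i^2 .
\]
We can turn $\omega$ into $\phi$ by collapsing each fan to a jump at $s_i$ and then sliding every jump to $s$. Therefore
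\begin{equation}\label{slide}
\int_\R|\omega-\phi|\dd\xi\le A+C\Gamma .
\end{equation}

We first bound $A$. By the Rankine--Hugoniot conditions at a jump, and by $F(\omega)'=\xi\omega'$ in a fan,
\begin{equation}\label{wave}
F(\omega_i)-F(\omega_{i-1})=s_i\Delta_i+O(\rho_i^2).
\end{equation}
The left side is $\nabla F(0)\Delta_i+O(\eta)|\Delta_i|$. Hence $(\nabla F(0)-\lambda_i^0)\Delta_i=O(\eta)|\Delta_i|$, and so $\Delta_i=P_i^0\Delta_i+O(\eta)|\Delta_i|$. The vectors $P_i^0\Delta_i$ are mutually orthogonal, whence
\[
A\le C\Big|\sum_i(s_i-s)\Delta_i\Big|+C\eta A .
\]
Summing \eqref{wave} over $i$ gives $\sum_i(s_i-s)\Delta_i=e+O(\Gamma)$, where $e=e(U_-,U_+,s)$. Thus
\begin{equation}\label{A}
A\le C(|e|+\Gamma+\eta A).
\end{equation}

Next we bound $\Gamma$. For $i\ne k$ we have $|s_i-s|\ge\kappa/2$, so $\sum_{i\ne k}|\Delta_i|\le CA$. If the $k$-th wave is a fan, then
\[
\rho_k=\lambda_k(\omega_k)-\lambda_k(\omega_{k-1})\le\gamma+C\sum_{i\ne k}|\Delta_i| .
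\]
Since $\rho_i\le C|\Delta_i|\le C\eta$ for all $i$, it follows that
\begin{equation}\label{Gamma}
\Gamma\le2\gamma^2+C\eta A .
\end{equation}
For small $\eta$, \eqref{A} and \eqref{Gamma} give $A+\Gamma\le C(|e|+\gamma^2)$, and \eqref{slide} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $T>0$. Steps 1--3 apply to any $v\in BV\cap L^1$ with $B\le B_1$, where $B_1$ is a small constant depending only on $F$ and $S$.

\medskip
\emph{Step 1. The approximate solution.} Set
\[
W=\sum_ku_k,\qquad V=\sum_kR_k(u_k).
\]
Both are step functions of $x$ with compact support and total variation $O(B)$, and both are Lipschitz in $t$ with values in $L^1$. For small $B_1$, they take values in $\mathcal D$, we have $|V|\le\eta$, and the fronts of $u_k$ have speeds within $\eta$ of $\lambda_k^0$. By Lemma \ref{lem:simple} and (b),
\begin{equation}\label{VW}
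\|V(t)-W(t)\|_{L^1}\le C\sum_k\|u_k(t)\|_{L^2}^2\le CMB\qquad(t\ge0).
\end{equation}

\medskip
\emph{Step 2. The error at one front.} Fronts of different families have different speeds. So there are only finitely many times at which two fronts, of any families, meet. Let $t>0$ be any other time, and consider a front of $u_k$ with values $a,b$ and speed $s=s_k(a,b)$. Across it, $V$ jumps from $U_-=Z+R_k(a)$ to $U_+=Z+R_k(b)$, where $Z=\sum_{i\ne k}R_i(u_i)$ is locally constant.

The map $U\mapsto F(Z+U)-F(U)$ has Lipschitz constant $O(|Z|)$. Hence
\[
|e(U_-,U_+,s)|\le\big|e(R_k(a),R_k(b),s)\big|+C\,|b-a|\sum_{i\ne k}|u_i| ,
\]
and Lemma \ref{lem:simple} bounds the first term on the right.

If $k\in N$, the function $z\mapsto\lambda_k(Z+R_k(z))$ has derivative $1+O(B)\in[0,2]$ for $|z|\le B$. So the number $\gamma$ in Lemma \ref{lem:jump} vanishes if $b<a$, and is at most $2(b-a)=2\delta$ if $b>a$. In all cases $\gamma^2\le4\delta|b-a|$.

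\medskip
\emph{Step 3. Summation.} For $t$ as in Step 2 and small $h$, the function $S_hV(t)$ consists of the Riemann solutions at the fronts, while in $V(t+h)$ the fronts have simply moved. Thus $h^{-1}\|S_hV(t)-V(t+h)\|_{L^1}$ is the sum, over all fronts, of the integrals in Lemma \ref{lem:jump}. By \eqref{error} and Step 2,
\[
\|S_TV(0)-V(T)\|_{L^1}\le C\sum_{k\in N}\int_0^T\sum_{J_k(t)}\big|[u_k]\big|^3\dd t+C\delta BT+CI_\delta ,
\]
where the last term measures the overlap of different families:
\[
I_\delta=\sum_k\sum_{i\ne k}\int_0^T\sum_{x\in J_k(t)}|u_i(t,x)|\,\big|[u_k](t,x)\big|\dd t .
\]
Apply Lemma \ref{lem:energy}. Then use \eqref{VW} at $t=0$ and $t=T$, together with the Lipschitz continuity of $S_T$. For $\delta\le1$ we obtain
\[
\|S_TW(0)-W(T)\|_{L^1}\le C(MB+\delta BT+I_\delta).
\]
Letting $\delta\to0$ with $T$ fixed and using (c), we arrive at
\begin{equation}\label{key}
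\|U^\eps(T)-U_w^\eps(T)\|_{L^1}\le C\Big(MB+\limsup_{\delta\to0}I_\delta\Big).
\end{equation}

\medskip
\emph{Step 4. Compact support.} Let $U^1$ vanish outside $[-K,K]$. Then $u_k(t,\cdot)$ is supported in the interval $|x-\lambda_k^0t|\le K+\eta t$. These intervals are pairwise disjoint for $t>4K/\kappa$, so the integrand of $I_\delta$ vanishes for such $t$. At all times it is $O(B^2)$, by (b). Hence $I_\delta\le CKB^2$. Since $M=\eps\|U^1\|_{L^1}$ and $B=\eps\,TV(U^1)$, estimate \eqref{key} gives \eqref{main}. \qed

\section{Proof of Theorem \ref{thm:noncompact}}\label{sec:noncompact}

By \eqref{key}, it suffices to prove the following lemma.

\begin{lem}
If $B\le B_1$, then $I_\delta\le CMB$.
\end{lem}

\begin{proof}
Fix $i<k$, and let
\[
m(t,x)=\int_x^\infty|u_i(t,y)|\dd y,\qquad Q(t)=\sum_{x\in J_k(t)}\big|[u_k](t,x)\big|\,m(t,x).
\]
The function $m$ is continuous and $0\le m\le2M$, so $0\le Q\le4MB$.

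Put $g(u)=s_i(0,u)\,|u|$. At each front of $u_i$, with values $a,b$,
\[
s_i(a,b)\,(|b|-|a|)\ge g(b)-g(a).
\]
Indeed, equality holds unless $i\in N$ and $ab<0$. In that case $a>0>b$ by (a), and the left side exceeds the right by $-ab>0$. Summing over the fronts to the right of $x$, we find that, away from the fronts of $u_i$ and from interaction times,
\[
\partial_tm\le g(u_i)\le(\lambda_i^0+\eta)|u_i|,\qquad \partial_xm=-|u_i| .
\]
A front $x(t)$ of $u_k$ has speed at least $\lambda_k^0-\eta$. Therefore $\frac{\mathrm d}{\mathrm dt}m(t,x(t))\le-\frac\kappa2|u_i(t,x(t))|$, and, except at finitely many times,
\[
Q'(t)\le-\frac\kappa2\sum_{x\in J_k(t)}|u_i(t,x)|\,\big|[u_k](t,x)\big| .
\]
At the exceptional times $Q$ does not increase, by (b) and the continuity of $m$. Integrating, we see that the pair $(i,k)$ contributes at most $8MB/\kappa$ to $I_\delta$. For $i>k$, the same argument applies with $m(t,x)=\int_{-\infty}^x|u_i(t,y)|\dd y$, for which $\partial_tm\le-g(u_i)$ and $\partial_xm=|u_i|$.
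\end{proof}

\section{Sharpness of the Rate and of the Regularity Assumption}\label{sec:sharp}

Let $0<\alpha\le1$. Choose $f$ with $f'(u)=u+|u|^{1+\alpha}$ near $0$, extended so that $f$ is smooth away from $0$ and $f''>0$, $f'<1$ on $\R$. Consider
\[
F(u,w)=(f(u),w),\qquad U^0=0,\qquad U^1=(\mathbf 1_{[0,1]},0).
\]
This system is strictly hyperbolic, with one genuinely nonlinear and one linearly degenerate field, and $F\in C^{2,\alpha}$. Its SRS acts by the scalar entropy semigroup on $u$ and by translation on $w$.

Let $u^\eps$ and $u^\eps_w$ be the first components of $U^\eps$ and $U^\eps_w$. Each consists of a fan issuing from $x=0$ and a shock issuing from $x=1$. At $t=1/\eps$, the fans end at $x=1+\eps^\alpha$ and $x=1$ respectively, and both shocks lie in $x\ge3/2$. For small $\eps$, then, no interaction has occurred, and
\[
u^\eps+(u^\eps)^{1+\alpha}=\eps x=u^\eps_w\qquad\text{for } 0<x<1 .
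\]
In particular $u^\eps\ge\eps x/2$ there, and
\[
\|U^\eps(1/\eps)-U^\eps_w(1/\eps)\|_{L^1}\ge\int_0^1\Big(\frac{\eps x}{2}\Big)^{1+\alpha}\dd x=\frac{\eps^{1+\alpha}}{2^{1+\alpha}(2+\alpha)} .
\]
For $\alpha=1$ the flux is smooth, so the order $\eps^2$ in Theorems \ref{thm:main} and \ref{thm:noncompact} cannot be improved. For $\alpha<1$ the estimate \eqref{main} fails.

\end{document}
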